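\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CB}{\mathcal{CB}_{\mathbf u}}
\newcommand{\UU}{\mathfrak U^\imath}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\br}{\mathrm{br}}
\newcommand{\cp}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\bub}{{\bigcirc}}
\newcommand{\st}[1]{\mathsf{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

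\title[Brauer categorification via state sums]{Affine and cyclotomic
Brauer categorification via state sums: the integral type
$\operatorname{AIII}$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Rui, Song and Wu that
relates affine Brauer actions with integral spectrum to nilpotent
$2$-representations of the $\imath$-Kac--Moody $2$-category of type
$\operatorname{AIII}$. Both structures obey one list of relations. A
state sum detects the consequences of this list, and an explicit
invertible change of generators only rescales the state sum. This treats
all colors and both directions at once. The cyclotomic isomorphism and
the grading on cyclotomic Brauer algebras follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Cyclotomic Hecke algebras are graded because they are isomorphic to
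cyclotomic quiver Hecke algebras \cite{BK,Rou}. This isomorphism extends
to a correspondence between Heisenberg and Kac--Moody actions
\cite{BSW20}. In types $B$, $C$ and $D$, the two sides are replaced by
the affine Brauer category $\AB$ of Rui--Song \cite{RS} and the
$\imath$-Kac--Moody $2$-categories of Brundan--Wang--Webster
\cite{BWW}.

Let $\UU$ be the $2$-category for the vertex set $\ZZ$ and the
involution $i\mapsto-i$. We give new proofs of the two main theorems of
Gao--Rui--Song--Wu \cite{GRSW}. The terminology is recalled in
Sections~\ref{sec:setup} and~\ref{sec:cyc}.

\begin{THEOREM}\label{thmA}
Let $\cM$ be a locally Schurian category over $\CC$.
\begin{itemize}
\item[(1)] An action of $\AB$ on $\cM$ with dot spectrum in $\ZZ$
induces a generalized nilpotent $2$-representation of $\UU$ on $\cM$.
The finitely generated objects form a nilpotent $2$-subrepresentation.
The whole $2$-representation is nilpotent when $\cM$ is locally finite
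Abelian.
\item[(2)] Let $\UU$ act on $\cM$, and let
$\mathcal N_\lambda\subseteq\cM_\lambda$ be full additive subcategories
whose direct sum $\mathcal N$ is stable under all $E_i$. If each object
of $\mathcal N$ has finite color support and nilpotent dots, then $\AB$
acts on $\mathcal N$ with dot spectrum in $\ZZ$.
\end{itemize}
\end{THEOREM}

In \cite{GRSW}, part (1) assumes that the spectrum is all of $\ZZ$, and
part (2) assumes that the objects of $\mathcal N$ are finitely generated.
We need neither assumption. The two constructions are also mutually
inverse (Theorem~\ref{thm:bij}).

For $\mathbf u\in\ZZ^\ell$, put $m(u)=\prod_k(u-u_k)$. Let
$B_{\mathbf u}$ and $Q_m$ be the path algebras of the corresponding
cyclotomic quotients of $\AB$ and $\UU$.

\begin{THEOREM}\label{thmB}
The locally unital algebras $Q_m$ and $B_{\mathbf u}$ are isomorphic,
and the two quotients have equivalent additive idempotent completions.
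Hence the $\mathbf u$-admissible cyclotomic Brauer category and its
endomorphism algebras are $\ZZ$-graded.
\end{THEOREM}

\subsection{Comparison with the earlier proofs}

The proof in \cite{GRSW} takes the relations for nonzero colors from
\cite{GRS26} and checks the other color patterns separately. For the
braid relation at color $0$, it reduces twenty-seven terms on each side
to normal form and follows every correction term. The calculations fill
three appendices.

Brundan--Savage--Webster \cite{BSW26} realize $\AB$ as a dense monoidal
subcategory of a completion of $\UU$. They obtain mutually inverse
constructions and equivalences of deformed cyclotomic quotients. Their
argument takes more than sixty pages, and it covers every spectrum and
every characteristic other than $2$. We do not treat that generality, nor
the results in odd characteristic of \cite[Section~10]{GRSW}.

Our contribution is the method. It uses no completed category, no basis
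theorem and no machine calculation. Beyond the definitions and standard
facts, we quote only the two identities \eqref{eq:bub} for bubbles in
$\AB$. The braid relation, for all colors and in both directions, comes
down to the five rows of the table in Lemma~\ref{lem:zero}.

\subsection{The state sum and the two constructions}

After inverting linear forms in the dots, one may think of a crossing as
a sum of three terms: a crossing through which dots pass freely, and its
two smoothings with simple weights. Expanding all crossings of a diagram
in this way defines its state sum.

We first show that the defining relations have state sum zero. A
triangularity argument then gives a converse: an identity between small
diagrams holds as soon as its state sum vanishes. This argument needs
normal forms to exist, but never computes one.

The change of generators multiplies the free crossing, the cup and the
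cap by units. The product of these units over a diagram is an isotopy
invariant, so it factors out of the state sum. The new generators
therefore satisfy their relations. The units come from splitting the
bubble series, at each color $i$, into its factors at colors above and
below $i$.

\subsection{Related work}

Several ingredients are known. Modulo cups and caps, our change of
generators is that of \cite{BK,Rou}. Comparing Hecke-type algebras after
localization goes back to Lusztig \cite{Lus} and is used systematically
by Webster \cite{Web}. The two smoothing terms are visible in Nazarov's
seminormal form \cite{Naz}, and the language of states is Kauffman's
\cite{Kau}.

Rescaling cups and caps by factors of the bubble series comes from
\cite{BSW20,BSWup,GRS26}. At color $0$, the three-term formula
\eqref{eq:sigma} appears in \cite[Lemma~4.12]{GRSW}, and the splitting
into positive and negative factors is also used there. We split at every
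color, which removes the need for their correction factor $\Gamma$. The
deduction of Theorem~\ref{thmB} follows the pattern of
\cite[Theorem~5.19]{BSW20}. Barbier--Schelstraete \cite{BS} place $\AB$
and the nil-Brauer category in a common rewriting framework in order to
prove basis theorems.

\subsection{Organization of the paper}

Section~\ref{sec:setup} puts the two presentations in a common form.
Section~\ref{sec:state} introduces the state sum, and
Section~\ref{sec:gauge} applies it to a change of generators.
Section~\ref{sec:bubbles} constructs the required units.
Theorems~\ref{thmA} and~\ref{thmB} are proved in
Sections~\ref{sec:main} and~\ref{sec:cyc}.

\section{The affine Brauer category and the
\texorpdfstring{$\imath$}{i}-Kac--Moody 2-category}\label{sec:setup}

All categories are $\CC$-linear.

\subsection{A common list of relations}

Consider a dot $x:E\to E$, a crossing $\sigma:E^2\to E^2$, a cup
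$\cu:\mathbf 1\to E^2$ and a cap $\cp:E^2\to\mathbf 1$. Put $e=\cu\cp$.
A subscript $k$ on $\sigma,\cu,\cp$ or $e$ places it in positions $k$ and
$k+1$, counted from the left. Diagrams are read upward. A function written
in front of a diagram is a decoration by dots, where $x_k$ is the dot at
the $k$th bottom end and $y_k$ is the dot at the $k$th top end. We write
$\bub(h)$ for the circle with $h(x)$ on its right side.

The relations depend on functions $\delta(t)$ and $Q(a,b)$, and on
coefficients $\langle a_1,\dots,a_n\rangle$ for $n=1,2,3$. Put
\begin{gather*}
r(t)=\frac{\delta(t)}t,\qquad q(a,b)=Q(a,b)-r(a-b)^2,\qquad
\theta(u,a)=\frac{q(u,-a)}{q(u,a)},\\
\partial Q(a,b,c)=r(a-c)\bigl(Q(a,b)-Q(c,b)\bigr).
\end{gather*}
The list is as follows.
\begin{gather}
\cp_1\cu_2=1=\cp_2\cu_1,\qquad \cp_2\sigma_1=\cp_1\sigma_2,\qquad
\sigma_1\cu_2=\sigma_2\cu_1,\tag{I}\label{I}\\
(x_1+x_2)\,\cp=0,\qquad (y_1+y_2)\,\cu=0,\tag{D}\label{D}\\
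(y_1-x_2)\,\sigma=(x_1-y_2)\,\sigma
 =\delta(x_1-x_2)\,1-\delta(x_2+y_2)\,e,\tag{S}\label{S}\\
\cp_2\sigma_1\cu_2=\langle x_1\rangle\,1,\tag{R1}\label{R1}\\
\sigma^2=Q(x_1,x_2)\,1+\langle x_2,y_2\rangle\,e,\tag{R2}\label{R2}\\
\begin{aligned}
\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2
={}&\langle x_2,y_2,-x_3\rangle\,e_1-\langle x_1,x_3,y_3\rangle\,e_2
 +\partial Q(x_1,x_2,x_3)\,1\\
&-\partial Q(x_2,x_3,y_2)\,e_2e_1-\partial Q(y_2,x_1,x_2)\,e_1e_2.
\end{aligned}\tag{R3}\label{R3}
\end{gather}
A bracket may involve bubbles. These lie in the region that touches all
strands of its term, which in \eqref{R1} means the right-hand region.

\begin{Defn}\label{def:AB}
The \emph{affine Brauer category} $\AB$ is the strict monoidal category
with these generators and relations, for
\[
\delta=Q=1,\qquad \langle a\rangle=1,\qquad
\langle a,b\rangle=\langle a,b,c\rangle=0.
\]
\end{Defn}

This is the category of \cite{RS}, with the sign of the dot chosen as in
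\cite{GRSW,SW}. Put
$\beta(u)=1-\frac1{2u}+\sum_{n\ge0}\bub(x^n)u^{-n-1}$. Then
\begin{equation}\label{eq:bub}
\beta(u)\beta(-u)=q(u,-u),\qquad
\beta(u)\otimes1_E=\bigl(1_E\otimes\beta(u)\bigr)\,\theta(u,x).
\end{equation}
These are \cite[Lemmas~4.1--4.2]{GRS23}, rewritten for our normalization
of the series; see also \cite[Section~2]{SW}.

\subsection{The integral type AIII datum}

Let $X=\bigoplus_{i\in\ZZ}\ZZ\Lambda_i$ and
$\alpha_k=2\Lambda_k-\Lambda_{k-1}-\Lambda_{k+1}=\sum_ja_{jk}\Lambda_j$.
Put $\tau\Lambda_i=\Lambda_{-i}$ and $X^\imath=X/(1+\tau)X$. Each
$\lambda\in X^\imath$ has a unique expression
\[
\lambda=\epsilon(\lambda)\bar\Lambda_0+\sum_{i>0}\lambda_i\bar\Lambda_i,
\qquad \epsilon(\lambda)\in\{0,1\}.
\]
Set $\lambda_0=0$, $\lambda_{-i}=-\lambda_i$ and
$d_i(\lambda)=-\lambda_i-\delta_{i,0}$.

For $i\ne0$, fix signs $\zeta_i=-\zeta_{-i}$ and characters $c_i$ of $X$
with $c_i(\alpha_k)=(-1)^{\delta_{k,i-1}}$ and
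$c_{-i}(\Lambda_{-j})=(-1)^{\delta_{i,j}}c_i(\Lambda_j)$. Put
$\eta_i(\lambda)=\zeta_ic_i(\hat\lambda-\tau\hat\lambda)$ for any lift
$\hat\lambda$ of $\lambda$. Put
$\eta_0(\lambda)=-\frac12(-1)^{\epsilon(\lambda)}$. These definitions
give
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_i(\lambda)\eta_{-i}(\lambda)&=-(-1)^{\lambda_i}&&(i\ne0),\\
\eta_i(\lambda-\bar\alpha_k)
&=(-1)^{\delta_{k,i-1}+\delta_{-k,i-1}}\eta_i(\lambda)&&(i,k\in\ZZ).
\end{aligned}
\end{equation}

Strands of $\UU$ are colored by integers. \emph{On a strand of color $i$
we write $x$ for the usual dot plus $i$.} The \emph{color} of an affine
linear expression in dots is its value when each dot is replaced by the
color of its strand. Let $\delta(t)$ be $1$ if $t$ has color $0$, and $0$
otherwise. For $a,b$ of colors $i,j$, let
\begin{equation}\label{eq:Q}
Q(a,b)=\begin{cases}
0,&j=i,\\ 1\pm(a-b),&j=i\pm1,\\ (-1)^{\delta_{i,-j}},&|i-j|>1.
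\end{cases}
\end{equation}

\begin{Defn}\label{def:U}
The $2$-category $\UU$ has objects $X^\imath$ and generating
$1$-morphisms $E_i:\lambda\to\lambda-\bar\alpha_i$. Its $2$-morphisms are
generated by dots, crossings $E_iE_j\to E_jE_i$, cups and caps joining
opposite colors, and fake bubbles. The fake bubbles at $\lambda$ are the
coefficients of polynomials $\phi_i$ in $u-i$ of degree at most
$d_i(\lambda)$. Let $\bub_i$ be the circle with color $i$ on its right
side, and put
\[
\beta_i(u)=\phi_i(u)-\frac{\delta_{i,0}}{2u}
 +\sum_{n\ge0}\bub_i\bigl((x-i)^n\bigr)(u-i)^{-n-1}.
\]
When $u$ has color $i$, read $\beta(u)$ as $\beta_i(u)$ and expand in
$(u-i)^{-1}$. If $a_1$ has color $-i$, let $\langle a_1,\dots,a_n\rangle$
be the coefficient of $(u-i)^{-1}$ in $\phi_i(u)\prod_kr(u+a_k)$. The
relations are \eqref{I}--\eqref{R3} and \eqref{eq:bub} for all colorings,
together with
\begin{equation}\label{eq:lead}
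\beta_i(u)=\eta_i(\lambda)(u-i)^{d_i(\lambda)}
 +\text{lower powers of }u-i.
\end{equation}
\end{Defn}

This is the presentation of \cite{BWW}, as printed in
\cite[Definition~2.4]{GRSW}, after the shift of the dots. In the notation
used there, $\eta_i=\zeta_i\gamma_i$, $d_i=\varsigma_i-\lambda_i$ and
$Q=Q^\imath_{i,j}$. Also $q=\pm R_{i,j}$, with the minus sign exactly
when $|i|=|j|$. The $2$-category is graded. The dot $x-i$ has degree $2$,
and the coefficient of $(u-i)^{d_i(\lambda)-n}$ in $\beta_i$ has degree
$2n$.

We call the two choices of $(\delta,Q)$ \emph{type $\br$} and \emph{type
$\imath$}. In both types, $Q(a,b)=Q(b,a)=Q(-a,-b)$ and
\begin{equation}\label{eq:r}
r(-t)=-r(t),\quad r(2t)=\tfrac12r(t),\quad
r(s)r(t)=r(s+t)\bigl(r(s)+r(t)\bigr).
\end{equation}
In type $\imath$, both sides of the last identity vanish unless $s$ and
$t$ have color $0$.

\subsection{Integral actions and Brauer systems}

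A natural endomorphism $x$ of a functor $E$ is \emph{integral} if each
$x_V$ is killed by a monic complex polynomial with integer roots. An
$\AB$-action is \emph{integral} if its dot is.

In a $2$-representation of $\UU$, an object $V$ has \emph{finite color
support} if $E_iV=0$ for almost all $i$. It has \emph{nilpotent dots} if
$x-i$ is nilpotent on each $E_iV$. We call a $2$-representation on an
additive category $\bigoplus_\lambda\cC_\lambda$ \emph{integral} if every
object has both properties. Then $E=\bigoplus_iE_i$ has an integral dot.

Let $R$ be a commutative algebra. A \emph{regular function} of
$a_1,\dots,a_n$ over $R$ is an element of
\[
\prod_{\mathbf i\in\ZZ^n}R[[a_1-i_1,\dots,a_n-i_n]].
\]
The index $\mathbf i$ gives the colors of the variables. Such functions
can be evaluated at integral dots. A \emph{central series} $T$ on a
category assigns to each object $V$ and each color $i$ a Laurent series
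$T_V(u)$ in $u-i$, whose coefficients are endomorphisms natural in $V$.
It \emph{slides by} $\vartheta(u,x)$ if
\[
T_{EV}(u)=E(T_V(u))\,\vartheta(u,x_V)\quad\text{for all }V.
\]
For an expression in $u,a_1,\dots,a_n$, we define $\Res$ as follows. Fix
the colors of the $a_k$, expand in $R((u-i))[[a_1-i_1,\dots,a_n-i_n]]$,
take the coefficient of $(u-i)^{-1}$, and sum over $i$. The sum will
always be finite. The result is a regular function of the $a_k$.

\begin{Defn}\label{def:system}
A \emph{Brauer system} of type $\br$ or $\imath$ on a category $\cC$
consists of an endofunctor $E$, natural transformations
$x,\sigma,\cu,\cp$ with $x$ integral, and a central series $\beta$. The
series must slide by $\theta$ and have finitely many poles on each
object. Relations \eqref{I}--\eqref{R3} must hold with
\begin{equation}\label{eq:bracket}
\langle a_1,\dots,a_n\rangle=\Res\beta(u)\,r(u+a_1)\cdots r(u+a_n),
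\end{equation}
and every regular function $h$ must satisfy
\begin{equation}
\bub(h)=\Res\beta(u)h(u)+\tfrac12h(0).\tag{R0}\label{R0}
\end{equation}
\end{Defn}

\begin{Lemma}\label{lem:dict}
The following descriptions hold.
\begin{itemize}
\item[(1)] An integral $\AB$-action is the same as a Brauer system of
type $\br$ in which each $\beta_V$ is a quotient of monic polynomials of
equal degree, the denominator being complex with integer roots.
\item[(2)] An integral $2$-representation is the same as a Brauer system
of type $\imath$ that satisfies \eqref{eq:bub} and \eqref{eq:lead}, and
in which $E$ is the sum of generalized eigenfunctors
$E_k:\cC_\lambda\to\cC_{\lambda-\bar\alpha_k}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) If $p(x_V)=0$, then $\sum_n\bub(x^n)u^{-n-1}$ is a proper fraction on
$V$ with denominator $p$. For a rational function with integer poles,
$\Res$ is the coefficient of $u^{-1}$ at infinity. This gives \eqref{R0},
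and it shows that \eqref{eq:bracket} equals $1,0,0$ for $n=1,2,3$.
Conversely, these three values give the relations of $\AB$, and
\eqref{R0} identifies $\beta$ with the bubble series.

(2) Relations \eqref{D} and \eqref{S} force cups and caps to join
opposite colors, and $\sigma$ to exchange colors. Indeed, on any other
component the right side vanishes and a factor on the left is invertible.
Relation \eqref{R0} says that the principal part of $\beta_i$ is the one
in Definition~\ref{def:U}. The remaining part is $\phi_i$, and only this
part contributes to \eqref{eq:bracket}. On either side of the
correspondence, $\beta_i$ and $\theta(u,x_V)$ are Laurent polynomials in
$u-i$ on each object, so the direction of expansion is immaterial.
\end{proof}

\section{A state sum for small diagrams}\label{sec:state}

Fix a Brauer system and an object $V$. Let $R$ be the image in $\End(V)$
of the center of $\cC$.

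\subsection{Small diagrams}

We regard an undotted diagram as a planar graph whose inner vertices are
its crossings. It is a \emph{forest} if it has no cycle. A \emph{wheel}
is an $n$-gon, $0\le n\le3$, with two legs running from each corner to
the boundary. The four wheels are the circle, the curl, the bigon and the
triangle on the left sides of \eqref{R0}--\eqref{R3}.

A diagram is \emph{small} if it has at most six ends and is either a
forest, or one wheel together with arcs that cross nothing. Smoothing a
crossing preserves smallness.

The strands of a diagram define a matching of its ends. Up to isotopy, a
matching $M$ of at most six ends comes from exactly one forest $D_M$,
with one exception. The matching with three mutually crossing strands
comes from no forest and from two triangles, and we let $D_M$ be one of
them.

Give each oriented edge a variable, which changes sign when the
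orientation is reversed. It stands for the dot where the edge points
upward, and for minus the dot where the edge points downward. This is
consistent by \eqref{D}. For fixed ends, let $\cD$ be the space of finite
formal sums $\sum hD$, where $D$ is an isotopy class of small diagrams
and $h$ is a regular function over $R$ of its edge variables.

Planar isotopy is generated by the moves \eqref{I} and by exchanging the
heights of distant generators. Hence each $\xi\in\cD$ has a well-defined
value $\ev(\xi)$, a morphism obtained by placing $V$ on the right.

For a region $F$ of a diagram, choose a path to $F$ from the right-hand
side and put
\begin{equation}\label{eq:betaF}
\beta_F(u)=\beta_V(u)\prod_a\theta(u,a).
\end{equation}
The product runs over the edges crossed, each oriented so that the path
goes from its right to its left. By the slide rule, $\beta_F$ evaluates
to $\beta$ placed in $F$. We use it only when the variables are constant
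along strands. It is then independent of the path, since
$\theta(u,-a)=\theta(u,a)^{-1}$.

\subsection{States}

A \emph{state} $S$ of a small diagram is obtained by keeping each
crossing or smoothing it in one of the two ways. In $S$ we identify the
variables along each strand. Let $M(S)$ be the matching of $S$.

At a smoothed crossing, orient both arcs so that the gap between them is
on their right. If their variables are $a$ and $b$, the smoothing has
\emph{weight} $r(a+b)$. Thus the smoothings $1$ and $e$ of $\sigma$ have
weights
\[
r(x_1-x_2)\qquad\text{and}\qquad r(x_2+y_2).
\]
Let $w_S$ be the product of the weights in $S$. Each form $a+b$ is
nonzero. For a forest this holds because the two arcs lie on different
strands, and for wheels it can be read from \eqref{eq:corner} below.

For a function $H$ of the strand variables of $S$, put
\[
v_S(H)=\begin{cases}
H&\text{if $S$ is a forest or a triangle},\\
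q(a,b)\,H&\text{if $S$ contains a bigon},\\
0&\text{if $S$ contains a curl},\\
\Res\beta_F(u)H+\frac12H|_{u=0}&\text{if $S$ contains a circle}.
\end{cases}
\]
Here $a,b$ belong to the two strands of the bigon, oriented alike. The
variable $u$ belongs to the circle, oriented counterclockwise, and $F$ is
the region around it.

Let $K(M)$ be the ring of regular functions of the strand variables of
$M$, with all nonzero complex linear forms inverted. These forms are not
zero divisors, so the regular functions embed in $K(M)$.

\begin{Defn}
The \emph{state sum} is the additive map
\[
\Sigma:\cD\longrightarrow\bigoplus_MK(M)\,[M],\qquad
\Sigma(hD)=\sum_Sv_S(h\,w_S)\,[M(S)].
\]
\end{Defn}

An \emph{instance of a relation} is the element of $\cD$ given by the
difference of its two sides, when it is applied inside a small decorated
diagram. For \eqref{S} and \eqref{R0} the decoration is arbitrary. For
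\eqref{R1}--\eqref{R3} it may involve only edges that meet the boundary.
Every instance is killed by $\ev$.

The definition of $\Sigma$ and the next lemma depend only on the type and
on the series $\beta_V$. They make no use of the natural transformations.

\begin{Lemma}\label{lem:zero}
Every instance of a relation has state sum zero.
\end{Lemma}

\begin{proof}
For \eqref{R0} this is the definition of $v_S$. In \eqref{S}, the factors
$y_1-x_2$ and $x_1-y_2$ vanish in each state that keeps the crossing. On
the two smoothings they become $x_1-x_2$ and $-(x_2+y_2)$. Multiplication
by the weights gives the two terms on the right of \eqref{S}.

In \eqref{R1}--\eqref{R3} the decoration factors out, and extra arcs
enter only through $\beta_F$. So we may take a bare wheel. Number its
ends counterclockwise, and let $z_k$ be the variable of the $k$th leg,
oriented inward. Matched ends have opposite variables.

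At the corner with legs $k,k+1$ there are three choices. We may keep the
crossing ($\st X$), open the polygon ($\st O$), or join the two legs to
each other ($\st J$). The two smoothings have weights
\begin{equation}\label{eq:corner}
\st O:\ r(z_k-z_{k+1}),\qquad \st J:\ r(w-z_k)=r(w+z_{k+1}),
\end{equation}
where $w$ is the counterclockwise variable of the polygon at that corner.
The side leaving this corner counterclockwise has variable $z_k$ after
$\st X$, variable $z_{k+1}$ after $\st O$, and variable $w$ after
$\st J$.

\smallskip\noindent\emph{The curl.}
Put $a=z_2$. The states $\st J$, $\st O$, $\st X$ contribute
$\langle a\rangle+\frac12r(a)$, $-\frac12r(a)$ and $0$. Their sum is
$\langle a\rangle$.

\smallskip\noindent\emph{The bigon.}
The corners are $12$ and $34$. The states $\st{OX}$ and $\st{XO}$ have
matching $13|24$ and opposite weights. The states $\st{XX}$ and
$\st{OO}$ have matching $14|23$ and contribute
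$q(z_1,z_2)+r(z_1-z_2)^2=Q(z_1,z_2)$. The other states have matching
$12|34$. With $(a,b)=(z_2,z_4)$, they contribute
\[
\langle a,b\rangle+\tfrac12r(a)r(b)
 -\tfrac12\bigl(r(a)+r(b)\bigr)r(a+b)=\langle a,b\rangle
\]
by \eqref{eq:r}.

\smallskip\noindent\emph{The triangles.}
These are
\[
\Delta=\sigma_1\sigma_2\sigma_1=
\begin{tikzpicture}[baseline=-.5ex,scale=.55,font=\scriptsize]
\draw (-1,-1) node[below]{1} -- (1,1) node[above]{4};
\draw (1,-1) node[below]{3} -- (-1,1) node[above]{6};
\draw (0,-1) node[below]{2} .. controls (-1.1,-.2) and (-1.1,.2)
 .. (0,1) node[above]{5};
\end{tikzpicture}\,,\qquad
\nabla=\sigma_2\sigma_1\sigma_2=
\begin{tikzpicture}[baseline=-.5ex,scale=.55,font=\scriptsize]
\draw (-1,-1) node[below]{1} -- (1,1) node[above]{4};
\draw (1,-1) node[below]{3} -- (-1,1) node[above]{6};
\draw (0,-1) node[below]{2} .. controls (1.1,-.2) and (1.1,.2)
 .. (0,1) node[above]{5};
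\end{tikzpicture}\,,
\]
with corners $12,34,56$ and $23,45,61$. Rotation by one end exchanges
them. It also changes the sign of the right side of \eqref{R3}. This is
clear for the two brackets. Each other term consists of three parallel
strands, oriented alike, with variables $a,b,c$ from left to right. Its
coefficient is $\pm\partial Q(a,b,c)$, with the plus sign exactly when
the ends of strand $c$ form a corner of $\Delta$. This rule does not
depend on the orientation, because
$\partial Q(-c,-b,-a)=-\partial Q(a,b,c)$.

It therefore suffices to check one matching in each of the five rotation
orbits. The twenty-seven states are distributed as follows, up to the
order of their letters. The matching of $\st{XXX}$ has three crossings,
that of $\st{OXX}$ has two, and those of $\st{XOO}$ and $\st{XOJ}$ have
one. The states $\st{JXX}$ and $\st{JOO}$ give three parallel strands.
The remaining states match adjacent ends. The table lists every state for
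our five matchings, except the three of shape $\st{XJJ}$, which contain a
curl.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
M&\text{states of }\Delta&\text{states of }\nabla\\ \hline
14|25|36&\st{XXX}:\ 1&\st{XXX}:\ 1\\ \hline
15|24|36&\st{OXX}:\ r(z_1-z_2)&\st{XOX}:\ r(z_4-z_5)\\ \hline
13|26|45&\st{XOO}:\ r(t)r(s+t)&\st{OJX}:\ r(s)r(t)\\
 &&\st{XJO}:\ -r(s)r(s+t)\\ \hline
16|25|34&\st{XJX}:\ q(z_1,z_2)r(s+t)&\st{XXJ}:\ q(z_2,z_3)r(s+t)\\
 &\st{OJO}:\ r(s)^2r(t)&\st{OOJ}:\ r(t)^2r(s)\\ \hline
12|34|56&\st{JJJ}:\ \langle a,b,c\rangle+\frac12r(a)r(b)r(c)
 &\st{OOO}:\\
 &\st{OJJ}:\ -\frac12r(a)r(a+b)r(a+c)&\quad r(a+b)r(b+c)r(c+a)\\
 &\st{JOJ},\st{JJO}:\ \text{cyclic shifts of }\st{OJJ}&
\end{array}
\]
The two sides of the first row agree. So do those of the second, where
$z_4=-z_2$ and $z_5=-z_1$. In the third row
$(s,t)=(z_2-z_3,z_3-z_4)$, and the sides agree by \eqref{eq:r}.

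In the fourth row $(s,t)=(z_1-z_2,z_2-z_3)$. Substituting $q=Q-r^2$, we
find that the difference is
\[
\partial Q(z_1,z_2,z_3)+\bigl(r(s)-r(t)\bigr)
\Bigl(r(s)r(t)-r(s+t)\bigl(r(s)+r(t)\bigr)\Bigr).
\]
The second term vanishes by \eqref{eq:r}, and the first is the
coefficient of $1$ in \eqref{R3}.

In the last row $(a,b,c)=(z_2,z_4,z_6)$, and $\langle a,b,c\rangle$ is
the coefficient of $e_1$ in \eqref{R3}. In type $\imath$, each other term
vanishes unless $a,b,c$ all have color $0$. So we may take $r(t)=1/t$.
These terms then cancel, because
\[
(a+b)(b+c)(c+a)-bc(b+c)-ca(c+a)-ab(a+b)=2abc.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:detect}
If $\xi\in\cD$ and $\Sigma(\xi)=0$, then $\ev(\xi)=0$.
\end{Prop}

\begin{proof}
Choose one end of each strand in each matching. We claim that, modulo
instances of relations, every element of $\cD$ has the form
$\sum_Mh_MD_M$, where $h_M$ involves only the chosen ends.

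Consider $hD$ and use induction on the number of crossings. If $a,a'$ are
the variables of a strand on the two sides of a crossing, then
$h-h|_{a'=a}$ is divisible by $a'-a$. By \eqref{S}, we may therefore
replace $a'$ by $a$ at the cost of diagrams with fewer crossings. So we
may assume that $h$ involves only the chosen ends and, if there is one,
the circle. A circle, curl or bigon is now removed by \eqref{R0},
\eqref{R1} or \eqref{R2}. The triangle that was not chosen is replaced
using \eqref{R3}. All further terms are forests without crossings. This
proves the claim.

By Lemma~\ref{lem:zero}, we may thus assume $\xi=\sum_Mh_MD_M$. The state
sum of $h_MD_M$ is $h_M[M]$ plus terms whose matchings have fewer
crossings. Hence $\Sigma(\xi)=0$ forces $h_M=0$ for all $M$.
\end{proof}

\section{Changing the generators}\label{sec:gauge}

Fix a Brauer system of one type. We use primes for the functions of the
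other type.

\begin{Defn}\label{def:gauge}
A \emph{gauge} consists of an invertible regular function $f(a,b)$ over
$\CC$ and invertible regular central series $A,B$ such that
\begin{gather}
f(a,a)=1,\quad f(a,b)=f(-b,-a),\quad
q'(a,b)=f(a,b)f(b,a)q(a,b),\tag{G1}\label{G1}\\
A(u)B(-u)=f(-u,u),\tag{G2}\label{G2}\\
A\text{ slides by }\theta_A(u,x)=\frac{f(-x,u)}{f(x,u)},\quad
B\text{ slides by }\theta_B(u,x)=\frac{f(u,-x)}{f(u,x)}.
\tag{G3}\label{G3}
\end{gather}
\end{Defn}

Given a gauge, keep $E$ and $x$, and put
\begin{gather}
\cp'=A(x_2)\,\cp,\qquad\cu'=B(y_2)\,\cu,\qquad\beta'=AB\beta,
\label{eq:cups}\\
\begin{aligned}
\sigma'={}&f(x_1,x_2)\,\sigma
 +\bigl(r'(x_1-x_2)-f(x_1,x_2)\,r(x_1-x_2)\bigr)\,1\\
&+\bigl(A(x_2)B(y_2)\,r'(x_2+y_2)-f(-x_2,x_2)\,r(x_2+y_2)\bigr)\,e.
\end{aligned}\label{eq:sigma}
\end{gather}
The coefficients of $A$ and $B$ lie in the right-hand region. The last
two coefficients in \eqref{eq:sigma} are regular. Indeed, a pole could
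occur only where the argument of $r$ has color $0$. There $r'=r$, and the
pole cancels by $f(a,a)=1$ or by \eqref{G2}.

\begin{Theorem}\label{thm:gauge}
The data $(E,x,\sigma',\cu',\cp',\beta')$ form a Brauer system of the
primed type. The gauge $(f^{-1},A^{-1},B^{-1})$ takes it back to the
original system.
\end{Theorem}

\begin{proof}
Relation \eqref{D} is clear, and $\beta'$ slides by
$\theta_A\theta_B\theta=\theta'$. Fix an object $V$, and let $\Sigma'$ be
the state sum for the primed type and the series $\beta'_V$. Define $A_F$
and $B_F$ as in \eqref{eq:betaF}, using $\theta_A$ and $\theta_B$. Then
\begin{equation}\label{eq:ABF}
\beta'_F=A_FB_F\beta_F,\qquad A_F(0)B_F(0)=1.
\end{equation}
The second identity follows from \eqref{G2} and
$\theta_A(u,a)\theta_B(-u,a)=1$.

\smallskip\noindent\emph{An isotopy invariant.}
Let $S$ be a diagram drawn as a composite of generators, with one
variable on each strand. Let $g(S)$ be the product of $f(x_1,x_2)$ over
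its crossings, $A_F(x_2)$ over its caps, and $B_F(y_2)$ over its cups.
The variables are those at the generator in question, and $F$ is the
region on its right.

We claim that $g(S)$ depends only on the isotopy class of $S$. Exchanging
heights has no effect, since $\theta_A$ and $\theta_B$ are inverted by
$x\mapsto-x$. Invariance under the four moves \eqref{I} means
\begin{align*}
A(-a)\theta_A(-a,a)\,B(a)&=1,&
f(-a,b)\,A(a)&=f(b,a)\,A(a)\theta_A(a,b),\\
A(a)\,B(-a)\theta_B(-a,a)&=1,&
f(b,-a)\,B(a)&=f(a,b)\,B(a)\theta_B(a,b).
\end{align*}
All four follow at once from \eqref{G1} and \eqref{G2}.

Now let $S$ be small with matching $M$, and put $g_M=g(D_M)$. We move the
wheel of $S$, if there is one, into the position it has in \eqref{R0},
\eqref{R2} or \eqref{R3}. This gives
\[
g(S)=\begin{cases}
g_M&\text{for a forest or a triangle},\\
g_M\,f(a,b)f(b,a)&\text{if $S$ contains a bigon},\\
g_M\,A_F(u)B_F(u)&\text{if $S$ contains a circle}.
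\end{cases}
\]
For the first line, note that $\Delta$ and $\nabla$ both give
$\prod_{k<l}f(x_k,x_l)$. By \eqref{G1} and \eqref{eq:ABF}, we obtain
\begin{equation}\label{eq:vS}
v_S\bigl(g(S)H\bigr)=g_M\,v'_S(H).
\end{equation}
If $S$ contains a curl, both sides are zero.

\smallskip\noindent\emph{Comparison of the state sums.}
Let $hD$ be a small decorated diagram, drawn as a composite of the primed
generators. Substitute \eqref{eq:cups} and \eqref{eq:sigma}, and slide
the coefficients of $A$ and $B$ horizontally to the right-hand side. This
produces an element $\Phi(hD)\in\cD$ whose value under $\ev$ is that
composite.

We collect the terms of $\Sigma(\Phi(hD))$ belonging to one state $S$ of
$D$. A kept crossing comes from the first term of \eqref{eq:sigma} and
contributes $f$. A smoothed crossing arises in two ways. It may come from
the first term, which contributes $fr$, or from the corresponding later
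term. By \eqref{eq:sigma}, these add up to $r'$ for the smoothing $1$,
and to $A_F(x_2)B_F(y_2)r'$ for the smoothing $e$. The total for $S$ is
therefore $v_S(g(S)\,h\,w'_S)$. By \eqref{eq:vS},
\begin{equation}\label{eq:rescale}
\text{the $[M]$-coefficient of }\Sigma(\Phi(hD))
\text{ is $g_M$ times that of }\Sigma'(hD).
\end{equation}

Let $\xi$ be the difference of the two sides of a primed relation
\eqref{I}, \eqref{S} or \eqref{R0}--\eqref{R3}. Then $\Sigma'(\xi)=0$.
For \eqref{I} this holds because the two sides are isotopic, and for the
others it is Lemma~\ref{lem:zero}. By \eqref{eq:rescale},
$\Sigma(\Phi(\xi))=0$. Proposition~\ref{prop:detect}, applied to the
original system, gives $\ev(\Phi(\xi))=0$. Thus the relation holds.

Finally, the coefficients of $1$ and $e$ in $f^{-1}\sigma'$ are
$f^{-1}r'-r$ and $f^{-1}ABr'-r$. Since $e'=A(x_2)B(y_2)\,e$, the inverse
gauge subtracts exactly these terms and returns $\sigma$. It clearly
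returns $\cu$, $\cp$ and $\beta$.
\end{proof}

\section{Bubble series and integral spectral data}\label{sec:bubbles}

\subsection{Local factors}

For $\lambda\in X^\imath$, put
\[
s_\lambda=(-1)^{\epsilon(\lambda)+\sum_{i>0}\lambda_i},\qquad
\chi_\lambda(u)=\Bigl(u-\frac{s_\lambda}2\Bigr)
 \prod_{i\in\ZZ}(u-i)^{d_i(\lambda)}.
\]
The function $\chi_\lambda$ determines $\lambda$, and
$s_{\lambda-\bar\alpha_k}=s_\lambda$. Write
\[
\theta^{\br}(u,x)=
\frac{(u+x+1)(u+x-1)(u-x)^2}{(u-x+1)(u-x-1)(u+x)^2}
=\prod_{i\in\ZZ}\theta_i(u,x),
\]
where $\theta_i$ collects the factors $u-z$ for which $z$ has color $i$.
Counting zeros and poles gives
\begin{equation}\label{eq:shift}
\chi_\lambda(u)\,\theta^{\br}(u,k)=\chi_{\lambda-\bar\alpha_k}(u).
\end{equation}
Let $u$ and $x$ have colors $i$ and $k$. By \eqref{eq:Q}, $q^\imath(u,x)$
is $(-1)^{\delta_{k,i-1}+\delta_{|i|,|k|}}$ times the product of the
color-zero factors of $q^{\br}(u,x)=(u-x+1)(u-x-1)(u-x)^{-2}$. Hence
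\begin{equation}\label{eq:thetai}
\theta^\imath(u,x)=(-1)^{\delta_{k,i-1}+\delta_{-k,i-1}}\,\theta_i(u,x).
\end{equation}

\begin{Defn}\label{def:local}
Let $\cC=\bigoplus_\lambda\cC_\lambda$, and let $E$ have an integral dot
with generalized eigenfunctors
$E_k:\cC_\lambda\to\cC_{\lambda-\bar\alpha_k}$. Central series $b_i$,
$i\in\ZZ$, are \emph{local factors} if the following hold on each object
of $\cC_\lambda$.
\begin{itemize}
\item[(L1)] Each $b_i$ is a Laurent polynomial in $u-i$ with highest term
$(u-i)^{d_i(\lambda)}$, and $b_i=1$ for almost all $i$.
\item[(L2)] $b_i(u)b_{-i}(-u)=(-1)^{d_i(\lambda)}u^{-2\delta_{i,0}}$.
\item[(L3)] $b_i$ slides by $\theta_i$.
\end{itemize}
\end{Defn}

We regard $b_i$ as a rational function and expand it at every color. By
(L2), it is regular and invertible at all colors other than $i$. Given
local factors, put
\[
\beta^{\br}(u)=\Bigl(u-\frac{s_\lambda}2\Bigr)\prod_jb_j(u),\qquad
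\beta^\imath(u)=\eta_i(\lambda)\,b_i(u)\quad\text{at color }i.
\]
Each of these series satisfies \eqref{eq:bub} for its own type, by (L2),
(L3), \eqref{eq:eta} and \eqref{eq:thetai}. By (L1), each has the form
required in Lemma~\ref{lem:dict}.

\begin{Lemma}\label{lem:factors}
Both kinds of integral action determine local factors.
\begin{itemize}
\item[(1)] In an integral $2$-representation, the series
$b_i=\beta_i/\eta_i$ are local factors.
\item[(2)] For an integral $\AB$-action on an idempotent complete
additive category $\cC$, there are a unique decomposition
$\cC=\bigoplus_\lambda\cC_\lambda$ and unique local factors with
$\beta=\beta^{\br}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Nilpotence and \eqref{eq:lead} give (L1). In particular, $b_i=1$ on
$V$ whenever $i\ne0$, $\lambda_i=0$ and $E_iV=0$. Conditions (L2) and
(L3) restate \eqref{eq:bub}, by \eqref{eq:eta} and \eqref{eq:thetai}.

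(2) Let $Z_V\subseteq\End(V)$ be generated by the bubbles. It is also
generated by the coefficients of the numerator of $\beta_V$. By
\eqref{eq:bub}, that numerator is a monic divisor of a monic complex
polynomial. Its coefficients are therefore integral over $\CC$, and $Z_V$
is finite-dimensional. We split $V$ by the primitive idempotents of
$Z_V$.

On each summand, $\beta$ is congruent modulo nilpotents to some
$\chi\in\CC(u)$. This function has integer poles, takes the value $1$ at
infinity, and satisfies $\chi(u)\chi(-u)=(u^2-\frac14)/u^2$. So it has a
simple pole at $0$ and opposite orders at $i$ and $-i$ for $i\ne0$. Its
only non-integer zero is a simple zero at one of $\pm\frac12$. Thus
$\chi=\chi_\lambda$ for a unique $\lambda$. Let $\cC_\lambda$ consist of
the objects on which $\beta\equiv\chi_\lambda$ modulo nilpotents. Since
bubbles are natural, $\cC=\bigoplus_\lambda\cC_\lambda$. The slide rule
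and \eqref{eq:shift} give
$E_k\cC_\lambda\subseteq\cC_{\lambda-\bar\alpha_k}$.

By Hensel's lemma, a monic polynomial congruent to $\prod_c(u-c)^{n_c}$
modulo nilpotents factors uniquely into monic polynomials congruent to
the $(u-c)^{n_c}$. A quotient of two such polynomials therefore has a
well-defined \emph{$c$-primary factor}. It is multiplicative and is
preserved by algebra homomorphisms.

On $V\in\cC_\lambda$, let $b_i$ be the $i$-primary factor of $\beta_V$.
Its coefficients are natural, as one sees by restricting from
$Z_{V\oplus W}$ to $Z_V$ and $Z_W$. Condition (L1) is clear. Taking
primary factors in the first identity of \eqref{eq:bub} gives (L2), and
shows that the factor at $s_\lambda/2$ is exactly $u-s_\lambda/2$. Taking
them in the second identity gives (L3).

For uniqueness, take any local factors with $\beta=\beta^{\br}$. By (L2),
$(u-i)^{-d_i(\lambda)}b_i$ is a unit among polynomials in $(u-i)^{-1}$,
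so its nonconstant coefficients are nilpotent. Hence
$\beta\equiv\chi_\lambda$ on $\cC_\lambda$, and the $b_i$ are the primary
factors.
\end{proof}

\subsection{The gauge attached to local factors}

For $a,b$ of colors $i,j$ and $t=a-b$, put
\begin{equation}\label{eq:f}
f(a,b)=\begin{cases}
1,&i<j,\\ 1/(1+t),&i=j,\\ -t^2/(1+t),&i=j+1,\\
(-1)^{\delta_{i,-j}}\,t^2/(t^2-1),&i>j+1.
\end{cases}
\end{equation}
Given local factors, let $U=\beta^\imath/\beta^{\br}$. This series is
regular and invertible, because $b_i$ cancels at color $i$. On
$\cC_\lambda$, with $s=s_\lambda$, define $A$ and $B$ at a color $i\ge0$
by
\begin{equation}\label{eq:A}
A(u)=(1-2u)^{-(1+s)/2}\prod_{j>i}\frac{(-1)^{(j-i)\lambda_j}}{b_j(u)},
\qquad B(u)=\frac{U(u)}{A(u)}.
\end{equation}
At negative colors, put
\begin{equation}\label{eq:Aneg}
A(u)=\frac{f(-u,u)}{B(-u)},\qquad B(u)=\frac{f(u,-u)}{A(-u)}.
\end{equation}

\begin{Prop}\label{prop:gauge}
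The triple $(f,A,B)$ satisfies \eqref{G1}--\eqref{G3} for the passage
from type $\br$ to type $\imath$, and $AB\beta^{\br}=\beta^\imath$.
\end{Prop}

\begin{proof}
The function $f$ is regular and invertible, and \eqref{G1} is read off
from \eqref{eq:Q}. Dividing the two versions of \eqref{eq:bub} shows that
$U$ slides by $\theta_A\theta_B$ and that
\[
U(u)U(-u)=f(u,-u)f(-u,u).
\]
With \eqref{eq:Aneg}, this gives $AB=U$ at every color.

At nonzero colors, \eqref{G2} holds by \eqref{eq:Aneg}. At color $0$ it
is equivalent to $U(u)=f(u,-u)A(u)/A(-u)$. Put
$\Pi=\prod_{j\ne0}b_j(u)^{-1}$. By (L2), the right side equals
\[
\frac1{1+2u}\Bigl(\frac{1+2u}{1-2u}\Bigr)^{(1+s)/2}
(-1)^{\sum_{j>0}\lambda_j}\,\Pi
=\frac{s(-1)^{\epsilon(\lambda)}}{1-2su}\,\Pi
=\frac{\eta_0(\lambda)}{u-s/2}\,\Pi=U(u).
\]

For \eqref{G3}, it suffices to treat $A$ at a color $i\ge0$. The slide of
$B$ at that color then follows from the slide of $U$. The negative colors
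follow from \eqref{eq:Aneg} and $\theta_A(u,x)\theta_B(-u,x)=1$.

Let $p(t)$ be $t$ at negative colors and $1$ at the others. Put
$\pi(t)=p(t+1)p(t-1)/p(t)^2$. A factor $u-z$ belongs to some $\theta_j$
with $j>i$ exactly when it has negative color. So $\prod_{j>i}b_j^{-1}$
slides by $\pi(u-x)/\pi(u+x)$. Across a strand of color $k$, the integer
$\lambda_j$ changes by $a_{j,-k}-a_{jk}$. Since
$\sum_{j>i}(j-i)a_{jk}=-\delta_{i,k}$, the series $A$ slides by
\[
(-1)^{\delta_{i,k}+\delta_{i,-k}}\,\frac{\pi(u-x)}{\pi(u+x)}.
\]
For $i\ge0$, formula \eqref{eq:f} reads
$f(x,u)=(-1)^{\delta_{i,k}}/\pi(u-x)$. Hence the displayed factor is
$f(-x,u)/f(x,u)=\theta_A(u,x)$.
\end{proof}

\section{The forward and reverse constructions}\label{sec:main}

An additive functor $G$ between two module categories is
\emph{equivariant} if it comes with an isomorphism $GE\cong EG$ that
intertwines the generators. For $2$-representations it must also preserve
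weights.

\begin{Theorem}\label{thm:bij}
Let $\cC$ be an additive category.
\begin{itemize}
\item[(1)] An integral $2$-representation of $\UU$ on $\cC$ determines an
integral $\AB$-action, with $E=\bigoplus_iE_i$ and the same dot $x$.
\item[(2)] If $\cC$ is idempotent complete, an integral $\AB$-action
determines an integral $2$-representation, in which the $E_i$ are the
generalized eigenfunctors of $x$.
\item[(3)] On idempotent complete categories these constructions are
mutually inverse, and the two actions have the same equivariant functors.
\end{itemize}
\end{Theorem}

\begin{proof}
Either action is a Brauer system by Lemma~\ref{lem:dict}, and it has
local factors by Lemma~\ref{lem:factors}. Apply Theorem~\ref{thm:gauge}
to the gauge of Proposition~\ref{prop:gauge} for (2), and to its inverse
for (1). The new system has series $\beta^\imath$ or $\beta^{\br}$, so it
is an action of the other kind by Lemma~\ref{lem:dict}.

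The new action has the same weights and local factors, by
Lemma~\ref{lem:factors}. The last assertion of Theorem~\ref{thm:gauge}
now shows that the constructions are mutually inverse. An equivariant
functor of either kind preserves the bubble series, hence the weights and
the local factors. It therefore preserves $A$, $B$ and the formulas
\eqref{eq:cups}--\eqref{eq:sigma}.
\end{proof}

A category is \emph{locally Schurian} if it is equivalent to the category
of locally finite-dimensional modules over a locally finite-dimensional
locally unital algebra $H=\bigoplus_{a,b}1_aH1_b$. Its finitely generated
objects form an idempotent complete subcategory with finite-dimensional
morphism spaces, and every object is a directed union of them.

The \emph{dot spectrum} of an $\AB$-action on such a category is the set
of eigenvalues of $x_L$ for simple $L$. A $2$-representation on
$\cM=\prod_\lambda\cM_\lambda$ is \emph{generalized nilpotent} if its
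finitely generated objects have finite color support and nilpotent dots.
It is \emph{nilpotent} if, in addition, every object of each
$\cM_\lambda$ has finite color support.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (2) is Theorem~\ref{thm:bij}(1), applied to $\mathcal N$.

For part (1), the functor $E$ is adjoint to itself on both sides. It is
therefore exact and preserves directed unions. An object $V$ is finitely
generated exactly when $\Hom(V,-)$ preserves directed unions. By
adjunction, $E$ preserves the subcategory $\cM^{\mathrm{fg}}$ of such
objects.

For $V\in\cM^{\mathrm{fg}}$, the dot $x_V$ has a minimal polynomial. Let
$c$ be a root, and let $L$ be a simple quotient of the generalized
eigenspace $E_cV$. By \eqref{D}, adjunction gives
$\Hom(V,E_{-c}L)\cong\Hom(E_cV,L)\ne0$. Hence $-c$ lies in the spectrum,
and $c\in\ZZ$. The action on $\cM^{\mathrm{fg}}$ is thus integral, and
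Theorem~\ref{thm:bij}(2) makes $\cM^{\mathrm{fg}}$ an integral
$2$-representation.

Since $E$ preserves directed unions, each natural transformation
$E^d\to E^{d'}$ on $\cM^{\mathrm{fg}}$ extends uniquely to $\cM$. This
extends the weight projections, the projections onto the $E_i$, the
generating $2$-morphisms and their relations. The weight projections on
the modules $H1_a$ split $H$ into a direct sum of algebras $H_\lambda$,
and each $1_a$ has finitely many nonzero components. Hence
$\cM=\prod_\lambda\cM_\lambda$, with each $\cM_\lambda$ locally Schurian.

We have obtained a generalized nilpotent $2$-representation with
nilpotent $2$-subrepresentation $\cM^{\mathrm{fg}}$. If $\cM$ is locally
finite Abelian, then $\cM=\cM^{\mathrm{fg}}$.
\end{proof}

\section{The cyclotomic isomorphism}\label{sec:cyc}

\subsection{The two quotients}

Fix $\mathbf u\in\ZZ^\ell$ and write
$m(u)=\prod_k(u-u_k)=\prod_i(u-i)^{m_i}$. Put
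$\kappa=\sum_im_i\bar\Lambda_i$. Then $s_\kappa=(-1)^\ell$, and
\[
u\chi_\kappa(u)=\Bigl(u-\frac{(-1)^\ell}2\Bigr)
 \prod_k\frac{u+u_k}{u-u_k}.
\]
The condition $\beta=\chi_\kappa$ is the $\mathbf u$-admissibility
condition of \cite{AMR}.

\begin{Defn}
Let $\CB$ be the quotient of $\AB$ by the left tensor ideal generated by
$m(x)$ and the coefficients of $\beta-\chi_\kappa$. Let $\mathcal Q(m)$
be the quotient of $\bigoplus_\lambda\Hom_{\UU}(\kappa,\lambda)$ by the
smallest $\UU$-invariant ideal that contains, for each $i$, the
endomorphism $(x-i)^{m_i}$ of $E_i1_\kappa$ and the coefficients of
$\beta_i-\eta_i(\kappa)(u-i)^{d_i(\kappa)}$ on $1_\kappa$. Put
\[
B_{\mathbf u}=\bigoplus_{d,d'}\Hom_{\CB}(E^d,E^{d'}),\qquad
Q_m=\bigoplus_{\mathbf i,\mathbf j}
\Hom_{\mathcal Q(m)}(E_{\mathbf j}1_\kappa,E_{\mathbf i}1_\kappa),
\]
where $\mathbf i$ and $\mathbf j$ run over finite words in $\ZZ$.
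\end{Defn}

These are the quotients of \cite[Section~9]{GRSW}. The ideal defining
$\mathcal Q(m)$ has homogeneous generators, so $\mathcal Q(m)$ is graded.

\begin{Lemma}\label{lem:cyc}
The actions on $\CB$ and on $\mathcal Q(m)$ are integral.
\end{Lemma}

\begin{proof}
We use induction on the length of a word $V$. Suppose that a monic
polynomial $p$ with integer roots kills the dot on $EV$, or on every
$E_jV$ in the case of $\mathcal Q(m)$. For the empty word take $p=m$.

Consider the algebra generated by the dots, $\sigma$, $e$ and the bubbles
on $E^2V$. For $\mathcal Q(m)$, use the objects $E_iE_jV$ and $E_jE_iV$
instead. By \eqref{S} and \eqref{D}, the element $x_1+x_2$ is central and
kills $e$. We work modulo its annihilator, and products now denote
composites. Put $t=x_1-x_2$ and $\varphi=\sigma t-\delta(t)$. Then
\eqref{S} and \eqref{R2} give
\[
x_2\varphi\equiv\varphi x_1,\qquad
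\sigma t+t\sigma\equiv2\delta(t),\qquad
\varphi^2\equiv\delta(t)-t^2Q(x_1,x_2).
\]
In every case the last polynomial divides $t^2(1-t^2)$. From
$0=\varphi\,p(x_2)\,\varphi\equiv\varphi^2p(x_1)$ we get
\[
(x_1+x_2)\,t^2(1-t^2)\,p(x_1)=0.
\]
Since $p(x_2)=0$, the element $p(\pm x_1+c)$ is a multiple of
$\pm x_1+c-x_2$. Hence $x_1$ is killed by
\[
\tilde p(u)=p(-u)\,p(u)^3\,p(u+1)\,p(u-1),
\]
which has integer roots. This completes the induction.

In $\mathcal Q(m)$, the lowest homogeneous component of the relation
$p(x)=0$ on $E_iV$ is $(x-i)^N=0$, where $N$ is the multiplicity of $i$
in $p$. This gives nilpotence. It also gives $E_iV=0$ when $p(i)\ne0$.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\mathcal K$ and $\mathcal K'$ be the additive idempotent completions
of $\CB$ and $\mathcal Q(m)$. Let $P$ and $P'$ be their empty words. By
Lemma~\ref{lem:cyc} and Theorem~\ref{thm:bij}, each category carries both
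actions.

Both $P$ and $P'$ have weight $\kappa$ and local factors
$b_i=(u-i)^{d_i(\kappa)}$, and $m$ kills the dot on $EP$ and on $EP'$.
Each object thus satisfies the defining relations of both quotients.
Acting on $P$ and on $P'$ gives functors
\[
G:\mathcal K'\to\mathcal K,\quad P'\mapsto P,\qquad
G':\mathcal K\to\mathcal K',\quad P\mapsto P'.
\]
By Theorem~\ref{thm:bij}(3), both are equivariant for both actions.

Every morphism of $\CB$ is obtained by evaluating a morphism of $\AB$ at
$P$. So an equivariant endofunctor of $\mathcal K$ that fixes $P$ is
isomorphic to the identity. The same holds for $\mathcal K'$, $\UU$ and
$P'$. Hence $G$ and $G'$ are inverse equivalences.

For $\mathbf i\in\ZZ^d$, the functor $G$ sends $E_{\mathbf i}1_\kappa$ to
the image of the joint spectral idempotent $e_{\mathbf i}$ of the dots on
$E^dP$. It therefore identifies
$\Hom(E_{\mathbf j}1_\kappa,E_{\mathbf i}1_\kappa)$ with
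$e_{\mathbf i}B_{\mathbf u}e_{\mathbf j}$. The identity of $E^d$ is the
finite sum of the $e_{\mathbf i}$, so $Q_m\cong B_{\mathbf u}$. That sum
has degree zero in $Q_m$. The grading thus passes to every morphism space
of $\CB$, compatibly with composition. In particular, it passes to the
cyclotomic Brauer algebras $\End_{\CB}(E^d)$.
\end{proof}

\end{document}
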